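\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\def\SS{\mathbb S}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\TT{\mathbb T}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Negative Ricci curvature and small Weyl curvature]{Metrics of pinched negative Ricci curvature and arbitrarily small Weyl curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth manifold of dimension $n\geq4$ carries complete metrics with $-C(n)g\leq Ric\leq -g$ whose Weyl tensor is arbitrarily small in the uniform norm. The same statement holds for the modified Schouten tensor $A^\tau$ if and only if $\tau<1$. This strengthens both Catino's theorem on negative scalar-Weyl curvature and, for $n\geq 4$, Lohkamp's theorem on negative Ricci curvature.
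\end{abstract}

\maketitle

\section{Introduction}

In dimension $n\geq4$ the curvature of a Riemannian metric $g$ is determined by the Ricci tensor $Ric_g$ and the Weyl tensor $W_g$. Negativity of the first says nothing about the underlying manifold. Aubin \cite{aub} proved this for the scalar curvature $R_g$. After the three-dimensional work of Gao--Yau \cite{gy} and Brooks \cite{bro}, Lohkamp \cite{loh} found on every manifold of dimension at least three a complete metric whose Ricci curvature lies between two negative dimensional constants. The equation $W_g=0$, on the contrary, is very restrictive: by Kuiper's theorem \cite{kui}, its only closed simply connected solution is the conformally round sphere.

Between these two facts lies the scalar-Weyl curvature $R_g+t|W_g|$, $t\in\RR$, studied by Gursky \cite{gur}. The main theorem of Catino \cite{cat} states that, for each $t$, every closed manifold has a metric with $R_g+t|W_g|\equiv-1$. The four-dimensional case is due to Seshadri \cite{ses}, and an analogue for the Bach tensor appears in \cite{bcd}. Thus the Weyl tensor can be made small compared with a negative scalar curvature. These results give no control of the trace-free Ricci tensor, while Lohkamp's theorem gives no smallness of the Weyl tensor.

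We show that both can be achieved at once, with Ricci bounds that do not deteriorate as the Weyl tensor tends to zero. To state the result in its sharp form we use the tensors of Gursky and Viaclovsky \cite{gv},
$$
A^\tau_g=\frac1{n-2}\Big(Ric_g-\frac{\tau}{2(n-1)}R_g\,g\Big),\qquad\tau\in\RR .
$$
Up to a positive factor, they give the scalar curvature as $\tau\to-\infty$, the Ricci tensor at $\tau=0$, and the Schouten tensor $A_g$ at $\tau=1$.

\begin{teo}\label{t-main}
Let $n\geq4$ and $\tau<1$. There is a constant $C=C(n,\tau)$ such that every smooth $n$-manifold without boundary admits, for every $\eps>0$, a complete smooth metric $g$ with
$$
-Cg\leq A^\tau_g\leq-g\qquad\text{and}\qquad|W_g|\leq\eps .
$$
\end{teo}

\begin{rem}
The statement is false for every $\tau\geq1$, even without the lower bound. Suppose that $A_g^\tau\leq-g$ and $|W_g|\leq1$. If $1\leq\tau\leq2(n-1)/n$, taking the trace gives $R_g<0$, and hence $A_g\leq A^\tau_g\leq-g$. All sectional curvatures are then at most $-2+|W_g|<0$, which is impossible on $\SS^n$. If $\tau>2(n-1)/n$, taking the trace gives $R_g>0$, which is impossible on $\TT^n$ by \cite{gl}.
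\end{rem}

The case $\tau=0$ reads as follows.

\begin{cor}\label{c-ric}
Every smooth manifold of dimension $n\geq4$ admits, for every $\eps>0$, a complete metric with
$$
-C(n)\,g\leq Ric_g\leq-g\qquad\text{and}\qquad|W_g|\leq\eps .
$$
In particular, the condition $Ric_g+t|W_g|\,g<0$ is unobstructed for every $t\in\RR$.
\end{cor}

On closed manifolds a conformal change gives metrics for which a curvature function is constant. We write $\sigma_k$ for the $k$-th elementary symmetric function of the eigenvalues, and $\Gamma_k^+=\{\sigma_1>0,\dots,\sigma_k>0\}$.

\begin{cor}\label{c-const}
Let $M$ be a closed manifold of dimension $n\geq4$.
\begin{enumerate}
\item[(i)] For all $\tau<1$, $1\leq k\leq n$ and $\eps>0$, there is a smooth metric on $M$ with $-A_g^\tau\in\Gamma_k^+$, $\sigma_k(-A^\tau_g)\equiv1$ and $|W_g|\leq\eps$. In particular, $|W_g|\leq\eps$ can be achieved with $R_g\equiv-1$, and also with $Ric_g<0$ and $\det(-Ric_g)\equiv1$.
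\item[(ii)] For every $t\in\RR$ there is a smooth metric on $M$ with $R_g+t|W_g|\equiv-1$.
\end{enumerate}
\end{cor}

\begin{rem}
Part (ii) is the theorem of \cite{cat}, and our proof is independent of that paper. The argument in its arXiv version starts from any metric with $R_g+t|W_g|\geq0$ and deforms it radially on disjoint balls. On the round sphere this preserves conformal flatness, so by Kuiper's theorem it cannot lead to negative scalar curvature. For this reason we do not rely on that argument.
\end{rem}

We do not determine the best constant $C(n,\tau)$, and we do not claim that the metrics of Corollary \ref{c-ric} can have constant scalar curvature.

The overall plan is Lohkamp's: construct one compactly supported deformation of $\RR^n$, insert many copies of it, and spread the negative curvature by a conformal change. Lemma \ref{l-spread} adapts his spreading argument; see also Yuan \cite{yua}. The difficulty is to construct the deformation with almost no Weyl curvature and with uniform bounds. We build it from the conformally flat products $\Sigma\times\SS^{n-3}$, where $\Sigma$ is a hyperbolic link complement. For $n=4$ such products were used by Seshadri \cite{ses} and Taubes \cite{tau}. Our metric on them is a regularized maximum of flat metrics, in the spirit of Nayatani's construction \cite{nay}. We glue their ends along long, almost straight tori which fill a region densely. The effect on the topology is a knot surgery of Fintushel--Stern type \cite{fs}, which in our situation is trivial.

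\section{The modified Schouten tensor under conformal changes}

Fix $n\geq4$ and $\tau<1$, and put $\delta=(1-\tau)/(n-2)>0$, so that $A^\tau=A+\delta(\tr A)g$. All constants may depend on $n$ and $\tau$. They are called \emph{universal} if they depend on nothing else. For a symmetric $2$-tensor $B$ let
$$
\mu(B)=(\text{least eigenvalue of }B)+\delta\tr B .
$$
This function is Lipschitz, positively homogeneous and superadditive. The least eigenvalue of $-A_g^\tau$ is $m_g:=\mu(-A_g)$. For a function $u$ put
\begin{equation}\label{e-conf}
P[u]:=-A_{e^{2u}g}=-A_g+\nabla^2u-du\otimes du+\tfrac12|du|^2g,\qquad m[u]:=\mu(P[u]),
\end{equation}
where $\mu$ is computed with respect to $g$. Then
$$
m_{e^{2u}g}=e^{-2u}m[u],\qquad|W_{e^{2u}g}|=e^{-2u}|W_g| .
$$
We say that $g$ is \emph{$K$-good} on a set if $m_g\geq1/K$ and $|Riem_g|\leq K$ there. By scaling, Theorem \ref{t-main} follows once we find complete $C$-good metrics, with $C$ universal and $\sup|W|$ arbitrarily small.

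\begin{lemma}[Regularized maximum]\label{l-max}
Let $\beta(x)=\exp(bx/(1+x))$ for $x>-1$ and $\beta(x)=0$ otherwise, where $b$ is a large universal constant. Let $u_i$ be smooth functions, of which locally only finitely many exceed any given constant. Then the equation $\sum_i\beta(u_i-u)=1$ defines a smooth function $u$ with $\max u_i\leq u<\max u_i+1$. It equals $u_i$ wherever $u_i\geq u_j+1$ for all $j\neq i$. Moreover
\begin{equation}\label{e-max}
m[u]\geq\sum_i\theta_i\big(m[u_i]+|du_i-du|^2\big),\qquad\theta_i=\frac{\beta'(u_i-u)}{\sum_j\beta'(u_j-u)} .
\end{equation}
\end{lemma}

\begin{proof}
The first assertions follow from the monotonicity of $\beta$ and the implicit function theorem. Put $\xi_i=du_i-du$. When $\theta_i>0$, put $b_i=(\beta''/\beta')(u_i-u)$, and note that $b_i\geq b-2$. Differentiating the equation gives
\begin{equation}\label{e-dmax}
du=\sum\theta_i\,du_i,\qquad\nabla^2u=\sum\theta_i\big(\nabla^2u_i+b_i\,\xi_i\otimes\xi_i\big).
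\end{equation}
Since $\sum\theta_i\xi_i=0$, it follows that
$$
P[u]=\sum\theta_i\Big(P[u_i]+(b_i+1)\,\xi_i\otimes\xi_i-\tfrac12|\xi_i|^2g\Big).
$$
Superadditivity of $\mu$ gives \eqref{e-max} as soon as $\delta(b-1)\geq1+\frac12(1+n\delta)$.
\end{proof}

The following definition records the estimates which are carried through the construction. Let $(X,g_0)=T\times V$ be an $n$-dimensional Riemannian product, where $T$ is a point or a circle of any length, and $V$ is complete and possibly disconnected. We identify subsets of $V$ and functions on $V$ with their pull-backs to $X$. For a closed set $E\subset V$, let $E_r$ be its closed $r$-neighbourhood.

\begin{defn}
Let $(X',g)$ be a complete manifold containing $X\setminus E$ as an open subset. We call the rest of $X'$ the \emph{core}, and we assume that $\dist(\cdot,E)$, extended by zero to the core, is continuous. As a subset of $X'$, the set $E_r$ includes the core. For $K\geq1$ and $\eta\geq0$, we call $X'$ a \emph{$(K,\eta)$-modification of $X$ along $E$} if:
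\begin{enumerate}
\item[(a)] $V$ has $|Riem|\leq K$ and injectivity radius at least $1/K$;
\item[(b)] $K^{-1}g_0\leq g\leq Kg_0$ and $|\nabla^{g_0}g|\leq K$ on $X\setminus E$, and $g=g_0$ outside $E_K$;
\item[(c)] $|Riem_g|\leq K$, $|W_g|\leq\eta$ and $m_g\geq-\eta$ everywhere;
\item[(d)] $g$ is $K$-good on $E_{1/K}$.
\end{enumerate}
\end{defn}

\begin{rem}[Transplanting]\label{r-trans}
Let $F$ be a point or a finite union of flat tori. Let $(X',g)$ be a $(K,\eta)$-modification of the flat manifold $F\times\RR^j$ along $F\times E$, with $\emptyset\neq E\subset\overline B_K$. Suppose that the tube $F\times\overline B_{3K}$ is embedded in a product $(\widehat T\times\widehat V,\widehat g_0)$ satisfying (a), that $F\times E$ is sent to a set $\widehat T\times\widehat E$, and that $\|\widehat g_0-g_0\|_{C^2}\leq\eta'$ on the tube. Replace the tube by the corresponding part of $X'$, with the metric $g+\chi(\widehat g_0-g_0)$. Here $\chi$ is a fixed radial cut-off, equal to $0$ on $B_{2K}$ and to $1$ near $\partial B_{3K}$. For small $\eta'$ the result is a $(C,C(\eta+\eta'))$-modification along $\widehat E$, with $C=C(K)$. This can be done simultaneously in any locally finite family of disjoint tubes.
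\end{rem}

\begin{lemma}[Spreading]\label{l-spread}
Given $K,D\geq1$, there is $c>0$ with the following property. For every $(K,\eta)$-modification with $\eta\leq c$, there is a smooth function $v$ on $V$, vanishing near $E$ and outside $E_{D+1}$, such that $\|v\|_{C^2(g)}\leq1$ and
\begin{enumerate}
\item[(i)] $m[v]\geq c$ on $E_D$;
\item[(ii)] $m[v+w]\geq m[w]$ outside $E_D$, for every function $w$ with $|dw|\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e-conf}, there is a universal $\Lambda$ such that, when $|dv|,|dw|\leq1$,
\begin{equation}\label{e-L}
m[v+w]\geq m[w]+\mathcal L(v),\qquad\mathcal L(v):=\mu(\nabla^2v)-\Lambda|dv| .
\end{equation}
The operator $\mathcal L$ is positively homogeneous and superadditive.

Put $r=1/(20K)$ and take a maximal $r$-separated subset $\{x_i\}$ of $E_D\setminus E_{6r}\subset V$. Let $d_i=\dist(\cdot,x_i)$ and $\psi_i=f(d_i)$. Here $f$ is smooth, constant near $0$, equal to $e^{-p/(5r-t)}$ for $r\leq t<5r$, and zero for $t\geq5r$. On $[r,5r)$ we have $f''\geq(p-2)|f'|$ for $p\geq 2$. Where $d_i\geq r$, conditions (a) and (b) give
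$$
\nabla^2\psi_i=f''\,dd_i\otimes dd_i+O(|f'|).
$$
Fix $p=p(K)$ large. Then $\mathcal L(\psi_i)\geq0$ for $d_i\geq r$, $\mathcal L(\psi_i)\geq c_1$ for $r\leq d_i\leq4r$, and $\mathcal L(\psi_i)\geq-C_1$ everywhere. The positive constants $c_1,C_1$ depend only on $K$. The supports of the $\psi_i$ have bounded overlap by (a).

Let $s_i=\dist(x_i,E)$ and $\psi=\sum e^{-Ns_i}\psi_i$. Consider a point $x$ whose distance $s$ from $E$ satisfies $10r<s\leq D+r$. Moving a distance $3r$ from $x$ towards $E$ and using maximality, we find $x_j$ with $2r\leq d_j(x)\leq4r$ and $s_j\leq s-2r$. The indices with $d_i(x)<r$ are bounded in number and satisfy $s_i\geq s-r$. Hence
$$
\mathcal L(\psi)(x)\geq e^{-Ns}\big(c_1e^{2Nr}-C_2e^{Nr}\big)\geq c_2(K,D)>0
$$
for a suitable $N=N(K)$. Outside $E_{D+r}$ every $\mathcal L(\psi_i)$ is nonnegative.

Take $v=\alpha\psi$, where $\alpha=\alpha(K)>0$ is so small that $\|v\|_{C^2}\leq1$ and, by (d), $m[v]\geq1/(2K)$ on $E_{10r}$. Then (i) and (ii) follow from \eqref{e-L}, with $c=\min\{1/(2K),\alpha c_2/2\}$.
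\end{proof}

The next lemma is the source of uniformity. It says that a region which is densely filled by a modification acts as a single modification at the scale of the whole region.

\begin{lemma}[Change of scale]\label{l-scale}
Given $K$, there is $C$ with the following property. Let $(X',g)$ be a $(K,\eta)$-modification along $E$, with $\eta\leq1/C$. Let $\rho\geq C$, let $\Omega$ be a closed set with $E\subset\Omega\subset E_K$, and put $d=\dist(\cdot,\Omega)$. Assume that
\begin{enumerate}
\item[(i)] $\rho^{-2}g_0$ satisfies \textup{(a)}, and $|Riem_{g_0}|\leq\eta/\rho^2$ outside $\Omega$;
\item[(ii)] $d$ is smooth and $|\nabla^2d|\leq K/\rho$ on $\{0<d<\rho/K\}$.
\end{enumerate}
Then a metric conformal to $g$ is a $(C,C\eta)$-modification of $(X,\rho^{-2}g_0)$ along a set $E'$ with $\Omega\subset E'\subset\Omega_{\rho/K}$, the neighbourhood being taken in $g_0$. The conformal factor is constant on the original core.
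\end{lemma}

\begin{proof}
Take $v$ and $c$ from Lemma \ref{l-spread} with $D=2K+2$. Fix a smooth nondecreasing function $q$ with $q(t)=0$ for $t\leq K$ and $q(t)=t-K-1$ for $t\geq K+2$. Put
$$
y=1+a\,q(d),\qquad w=-\log y .
$$
For small $a=a(K)>0$ we have $|dw|\leq1$, and $m[v+w]\geq c/2$ on $E_D$. Outside $E_D$ we have $d>K+2$ and $g=g_0$. There, as long as $d<\rho/K$,
\begin{equation}\label{e-wall}
P[w]=-A_{g_0}-\frac ay\nabla^2d+\frac{a^2}{2y^2}\,g_0 .
\end{equation}
Choose $\kappa=\kappa(K)>0$ small. For large $\rho$, the set $\{y\leq\kappa\rho\}$ lies in $\{d<\rho/K\}$, and
$$
m[v+w]\geq m[w]\geq\frac{a^2}{4y^2}\qquad\text{on }\{y\leq\kappa\rho\}\setminus E_D .
$$

On $\{y<\kappa\rho\}$ let $\widetilde w$ be the regularized maximum of $w$ and the constant $w_0=2-\log(\kappa\rho)$. It equals $w$ for $y\leq e^{-3}\kappa\rho$ and $w_0$ for $y\geq e^{-1}\kappa\rho$. Extend it by $w_0$ and put $\widetilde g=e^{2(v+\widetilde w)}g$. By \eqref{e-dmax},
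$$
e^{-\widetilde w}\leq\min\{y,\kappa\rho\},\qquad|d\widetilde w|^2+|\nabla^2\widetilde w|\leq C/y^2 .
$$
Also $y\leq C$ on $E_{D+1}$, which contains the support of $v$. Together with (i), these bounds give $|Riem_{\widetilde g}|\leq C$ and $|W_{\widetilde g}|\leq C\eta$. They also show that $\widetilde g$ is $C$-good on $\{y\leq e^{-3}\kappa\rho\}$. Elsewhere $m_{\widetilde g}\geq-C\eta$, by \eqref{e-max} and (i).

Thus $\widetilde g$ is a $(C,C\eta)$-modification of $(X,e^{2w_0}g_0)$ along $E'=\{y\leq e^{-4}\kappa\rho\}$. Multiplying both metrics by $e^{-4}\kappa^2$ finishes the proof.
\end{proof}

A \emph{cusp} is an end $[0,\infty)\times F$ whose metric is a constant multiple of $dr^2+e^{-2r}g_F$, where $(F,g_F)$ is a flat torus. If the metric is $C$-good, this multiple is bounded above and below in terms of $C$.

\begin{lemma}[Cusps]\label{l-cusp}
Given $K$, there is $C$ with the following property. Let $(X',g)$ be a $(K,\eta)$-modification along $E$, with $\eta\leq1/C$. Suppose that $V\setminus E$ contains disjoint flat cylindrical ends $F_j\times[0,\infty)$, where the $F_j$ are tori and $F_j\times\{0\}\subset E_K$. Then there is a complete conformal metric, with $|W|\leq C\eta$ and $m\geq-C\eta$, which is $C$-good on $E_K$ and on these ends. Each of the ends terminates in a cusp with cross-section homothetic to $T\times F_j$. Outside these ends and $E_C$, the metric is $g_0$.
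\end{lemma}

\begin{proof}
Let $d$ be the linear coordinate on the ends and zero elsewhere. Define $v$, $y$ and $w$ as in the previous proof, and take $e^{2(v+w)}g$. On the ends, outside $E_D$, formula \eqref{e-wall} becomes $P[w]=a^2g_0/(2y^2)$. Far out the metric is $y^{-2}g_0$, which is a cusp of curvature $-a^2$. The remaining claims follow from Lemma \ref{l-spread}.
\end{proof}

\section{Hyperbolic links, knot surgery and dense curves}

Let $\Sigma$ be a connected, orientable, complete, noncompact hyperbolic three-manifold of finite volume. Choose disjoint cusp neighbourhoods $T_i\times[1,\infty)$, with metrics $(g_{T_i}+dz^2)/z^2$. Using $z$ as a radial coordinate, identify $T_i\times[1,\infty)\times\SS^{n-3}$ with $T_i\times(\RR^{n-2}\setminus B_1)$.

\begin{lemma}\label{l-block}
For some $K=K(\Sigma)$, the manifold $\Sigma\times\SS^{n-3}$ has a metric which makes it a $(K,0)$-modification of $\bigsqcup T_i\times\RR^{n-2}$ along $\bigsqcup T_i\times\overline B_1$. The same $K$ works for all finite covers of $\Sigma$, with the lifted cusp neighbourhoods.
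\end{lemma}

\begin{proof}
Let $\overline g$ be the product metric on $\mathbb H^3\times\SS^{n-3}$. The cusp neighbourhoods lift to a locally finite family of disjoint horoballs $H$. For each of them let $u_H=\log z$, in half-space coordinates in which $H=\{z\geq1\}$. This is the signed distance to $\partial H$. The metric
$$
e^{2u_H}\overline g=dx_1^2+dx_2^2+dz^2+z^2g_{\SS^{n-3}}
$$
is flat, so $m[u_H]=0$.

The regularized maximum $u$ of the functions $u_H$ descends to $\Sigma$. The metric $g=e^{2u}\overline g$ has $W_g=0$ and, by \eqref{e-max}, $m_g\geq0$. Inside $H$ we have $u_{H'}\leq-u_H$ for $H'\neq H$. Hence $g$ is the flat metric of $T_i\times\RR^{n-2}$ for $z\geq2$.

Since $\mathbb H^3$ is connected, at some point $\max_Hu_H$ is attained by two horoballs. Their centres are distinct, so the two differentials are distinct, and both weights in \eqref{e-max} are positive. Thus $m_g>0$ somewhere. For large $K$, the manifold is a $(K,0)$-modification of itself along such a point. By Lemma \ref{l-spread}, a compactly supported conformal change makes $m$ positive on any prescribed compact set and keeps $m\geq0$. This proves the first claim. For covers, pull back the metric.
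\end{proof}

We next describe the change of topology that will occur. The group $O(n-2)$ acts on $\RR^{n-1}=\RR\times\RR^{n-2}$, and the orbit space is a half-plane. A closed disc $\Delta$ in the interior of this half-plane determines a subset $\Delta\times\SS^{n-3}\subset\RR^{n-1}$. Let $G$ be the exterior of a knot in $\SS^3$. In $\SS^1\times\RR^{n-1}$, replace $\SS^1\times\Delta\times\SS^{n-3}$ by $G\times\SS^{n-3}$. The gluing is the identity on $\SS^{n-3}$. It sends the factor $\SS^1$ to a meridian and $\partial\Delta$ to a longitude which is null-homologous in $G$. We call the result a \emph{knotted tube}. A \emph{knot surgery} replaces a tubular neighbourhood $\SS^1\times\RR^{n-1}$ of a circle by a knotted tube.

\begin{lemma}\label{l-surg}
Finitely many disjoint knot surgeries in $\RR^n$, $n\geq4$, produce a manifold diffeomorphic to $\RR^n$, by a map which is the identity outside a compact set.
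\end{lemma}

\begin{proof}
Since $n\geq4$, the circles are unknotted and unlinked. They can be moved into disjoint balls, so it is enough to treat one. Recall that $\pi_1(SO(n-1))=\ZZ_2$. Up to isotopy and a reflection of $\RR^n$, the tubular neighbourhood is therefore
$$
(\theta,x,y)\longmapsto(e^{x+i\theta},y)\in\RR^2\times\RR^{n-2},
$$
possibly preceded by the twist which rotates $y$ through the angle $\theta$ in a fixed plane. The function $\theta$ extends from $\partial G$ to a map $G\to\SS^1$. So the twist extends to a diffeomorphism of the knotted tube and can be ignored.

The surgery is now $O(n-2)$-equivariant. In the orbit space $\RR^2\times[0,\infty)$ it replaces the unknotted solid torus $\SS^1\times\Delta$, which lies in an interior three-ball, by $G$. In $\SS^3$, the complement of $\SS^1\times\Delta$ is a solid torus whose meridian is the factor $\SS^1$. Gluing it to $G$ gives $\SS^3$ again. By the disc theorem, the modified three-ball is diffeomorphic to the original one by a map equal to the identity near the boundary. Take the product of this map with the identity of $\SS^{n-3}$.
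\end{proof}

Finally, we need long curves which are both almost straight and dense, in two fixed $(n-1)$-manifolds.

Let $V_1$ be obtained from $\RR^{n-1}$ by removing the open unit balls centred at $\pm2e_1$ and identifying their boundaries by the reflection $x_1\mapsto-x_1$. The segment $[-e_1,e_1]$ becomes a closed curve $c_1$. Fix a metric $h$ on $V_1$ which is Euclidean for $|x|\geq4$, and let $U_1=\{|x|\leq5\}\subset V_1$.

Let $V_2=U_2=\SS^{n-1}$ with the round metric $h$, and let $c_2$ be a great circle.

\begin{lemma}\label{l-curve}
Let $i\in\{1,2\}$ and $r_0\geq1$. There is $K=K(r_0)$ with the following property. For every $\rho\geq K$ and every sufficiently large $\ell$, depending on $\rho$, there is $\lambda$ with $\ell/K\leq\lambda^{n-1}\leq K\ell$ such that $(V_i,\lambda^2h)$ contains a solid torus $\Omega$ and a closed curve $\gamma$ of length $\ell$ satisfying:
\begin{enumerate}
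\item[(i)] $\gamma$ is isotopic to $c_i$ in $U_i$, and its $r_0$-neighbourhood is an embedded tube in $\Omega$;
\item[(ii)] the curvature vector of $\gamma$ and its first two derivatives have norm at most $K/\rho$;
\item[(iii)] $\Omega$ lies within distance $K$ of $\gamma$, and $\Omega_{\rho/K}\subset U_i\subset\Omega_{K\rho}$;
\item[(iv)] $d=\dist(\cdot,\Omega)$ is smooth and $|\nabla^2d|\leq K/\rho$ on $\{0<d<\rho/K\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The solid torus.} Cut $U_1$ along the identified sphere, or $U_2$ along an equator orthogonal to $c_2$. We obtain one or two compact connected smooth domains in $\RR^{n-1}$. In each of them $c_i$ is a segment of a coordinate axis and $h$ is a fixed smooth metric.

Dilate each domain by a large factor $\lambda'$. Consider the closed unit lattice cubes that meet the set of points of the domain at distance at least $10n$ from the boundary. This set is connected. Hence the centres of the cubes, joined when two cubes share a facet, form a connected graph, and this graph misses the axis. Choose a spanning tree. Join a vertex next to the middle of the segment $c_i$ to that segment by a perpendicular. Thicken the resulting tree to an embedded two-disc meeting $c_i$ in a boundary arc, using translates of finitely many fixed pieces for the vertices and edges. Push $c_i$ across the disc and round the corners.

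This gives a curve $c'$ isotopic to $c_i$, with only finitely many local shapes. In the metric $\lambda'^2h$ its curvature and all derivatives of the curvature are bounded, its normal injectivity radius is bounded below, and $U_i$ lies within bounded distance of it. All bounds are independent of $\lambda'$. After a further fixed dilation, which we absorb in $\lambda'$, the curvature is at most $1/8$ and the tube of radius $4$ is embedded in $U_i$.

Pass to the metric $(\rho\lambda')^2h$, and let $\Omega$ be the tube of radius $\rho$ about $c'$. It satisfies (iv) and the second part of (iii). Fermi coordinates identify it with $(\RR/L\ZZ)\times\overline B^{n-2}_\rho$, where $L\to\infty$ as $\lambda'\to\infty$. These coordinates are uniformly bi-Lipschitz, and the $j$-th derivatives of the metric coefficients are $O(\rho^{-j})$. We may therefore construct $\gamma$ using the flat metric of this solid torus.

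\emph{The curve.} Let $\omega=1/20$. Let $\Pi$ be the annulus of points $(s,xe_1)$, with $s\in\RR/L\ZZ$ and $|x|<\rho$. Define an embedded closed curve $\gamma_0\subset\Pi$ as follows. It runs along $x=-\omega$ from $s=-L/2$ to $s=0$, and crosses the segment $\alpha=\{s=0,\ |x|\leq\omega\}$. It returns along $x=\omega$ to $s=-\rho$, and makes a U-turn within $-2\rho\leq s\leq-\rho$ up to the line $x=\rho/2$. It follows this line to $s=L/4$, and descends slowly to reach $x=-\omega$ at $s=L/2$. This curve is isotopic to the central circle. Away from $\alpha$ we take it smooth, with curvature and its derivatives $O(1/\rho)$.

Let $p_1,\dots,p_\nu$ be the integer points of $B_{\rho-1}^{n-2}$ which are not on the line $\RR e_1$. Put $p_0=0$, $p_{\nu+1}=-\frac\rho2e_1$ and $p_{\nu+2}=\frac\rho2e_1$. Let $\zeta=L/(10\nu)$, which we assume exceeds $3\rho$, and consider the disjoint intervals
$$
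I_j=[-2j\zeta,(1-2j)\zeta],\qquad0\leq j\leq\nu .
$$
Choose a smooth path $\pi:[0,\nu L+(1-2\nu)\zeta]\to B_{\rho-1/2}^{n-2}$ which moves from $p_j$ to $p_{j+1}$ in the interior of $jL+I_j$ and is otherwise at rest. During this move it stays at distance at least $1/4$ from all the other points $p_k$. This is possible because $n-2\geq2$. For fixed $\rho$ the moves are reparametrizations of fixed paths, so all derivatives of $\pi$ tend to zero as $L\to\infty$.

Consider the band formed by the points $(s\bmod L,\ \pi(s)+xe_1)$ with $|x|\leq\omega$. It starts at $\alpha$ and passes many times around the solid torus. The rest at $p_j$ lasts $L-3\zeta$, and modulo $L$ it misses the interiors of $I_{j-1}$ and $I_j$. So, over each point of $\RR/L\ZZ$:
\begin{itemize}
\item the resting passes occupy distinct points, which include all but at most two of $p_1,\dots,p_\nu$;
\item at most one pass is moving, and neither endpoint of its move is occupied by a resting pass.
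\end{itemize}
Over the interior of $I_0$ the curve $\gamma_0$ is at $p_{\nu+2}$, and over the other $I_j$ it is within $\omega$ of $p_0$. Hence the band is embedded and meets $\gamma_0$ only in $\alpha$.

The far end of the band lies in $\Pi$, at $x=-\rho/2$. Attach to it a disc in $\Pi\cap\{|x+\rho/2|<\rho/4\}$, of length at most $2\rho$, whose boundary continues the two edges of the band, spreads them apart and joins them by a U-turn. This boundary can be chosen with curvature and its derivatives $O(1/\rho)$. No pass is moving over the disc.

Let $\gamma$ be obtained by pushing $\gamma_0$ across the band and the disc. It is smooth and isotopic to $c'$, and it satisfies (ii) for large $L$. By the two properties above, $\Omega$ lies within bounded distance of $\gamma$, and $\gamma$ has an embedded tube in $\Omega$ whose radius is bounded below.

\emph{The length.} Comparing volumes of tubes, first for $c'$ and then for $\gamma$, shows that the length $|\gamma|$ is comparable to $(\rho\lambda')^{n-1}$, with constants depending only on $n$. Given a large $\ell$, we can thus choose $\lambda'$ so that $C_1\leq\ell/|\gamma|\leq C_2$. Here $C_1$ and $C_2$ depend only on $r_0$, and $C_1$ is large enough to bring the radius of the tube above $r_0$. A last dilation by $\ell/|\gamma|$ proves the lemma.
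\end{proof}

\section{Proof of Theorem \ref{t-main}}

We use two links in $\SS^3$. The two-bridge link $6^2_2$ has unknotted components with linking number $\pm3$. The alternating three-component chain $6^3_1$ contains a Hopf link. Both complements are hyperbolic of finite volume, because this holds for every prime, non-split alternating link which is not a torus link \cite{men}. In this section $C$ and $K$ denote universal constants, which may change from line to line.

\subsection*{Step 1} \emph{For every $\eta>0$ there are a circle $T$ and a $(K,\eta)$-modification of the flat product $T\times\RR^{n-1}$, along a subset of $B_6$, which is diffeomorphic to a knotted tube by a map equal to the identity outside a compact set.}

Let $J_1\cup J_2$ be the link $6^2_2$, with complement $\Sigma$, meridians $\mathfrak m_i$ and longitudes $\mathfrak l_i$. Choose the cusp tori so that $\mathfrak m_1$ and $\mathfrak l_2$ have the same length, and let $T_0$ be a circle of that length. For $k$ prime to $3$, let $\Sigma_k$ be the cyclic cover defined by the linking number with $J_2$ modulo $k$. It has two cusps, with lattices
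$$
\langle\mathfrak m_1,k\mathfrak l_1\rangle\qquad\text{and}\qquad\langle\mathfrak l_2,k\mathfrak m_2\rangle .
$$
In each lattice, add a multiple of the first generator to the second, so that the second has bounded component along the first. This identifies the cusp tori with rectangular tori $T_0\times\RR/\ell_i\ZZ$, by linear maps which are isometries up to an error $O(1/k)$. The first generator corresponds to $T_0$, and $\ell_i$ is comparable to $k$.

By Lemma \ref{l-block}, $\Sigma_k\times\SS^{n-3}$ is a $(K_0,0)$-modification, with $K_0$ independent of $k$. Choose $\rho$ large, and then $k$ large. Lemma \ref{l-curve}, with $r_0=3K_0$, gives curves $\gamma_i\subset\Omega^i\subset(V_i,\lambda_i^2h)$ of lengths $\ell_i$. The factors $\lambda_1$ and $\lambda_2$ are comparable, and tend to infinity with $k$.

Take Fermi coordinates along $\gamma_i$, using a periodic normal frame which rotates at rate $O(1/\ell_i)$ relative to a parallel one. On the tube of radius $3K_0$, the metric is as close to the flat one in $C^2$ as we wish. By Remark \ref{r-trans}, we can transplant $\Sigma_k\times\SS^{n-3}$ into $T_0\times(V_1\sqcup V_2)$, attaching its two ends along $T_0\times\gamma_1$ and $T_0\times\gamma_2$. We obtain a $(C,\eta')$-modification, with $\eta'$ as small as we wish.

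Now apply Lemma \ref{l-scale} twice. The first time, use the set $\Omega^1\sqcup\Omega^2$ and the ratio $\rho$. The curvature hypothesis holds because $\lambda_i/\rho$ is arbitrarily large. The second time, use the set $U_1\sqcup U_2$ and the ratio $\lambda_1/\rho$. Outside this set the product metric is flat, and the distance to the set is the distance to a round ball. In both cases the required inclusions follow from Lemma \ref{l-curve}. Let $T$ be the circle $T_0$ scaled by $1/\lambda_1$. The complement of $U_1\sqcup U_2$ is now the flat manifold $T\times\{|x|>5\}$. So the result is a $(C,C\eta')$-modification of $T\times\RR^{n-1}$ along a subset of $B_6$.

It remains to identify the manifold. We may replace $\gamma_i$ by the isotopic curve $c_i$. The normal framing is then the standard one, changed by some loop in $O(n-2)$.

Regard $\Sigma_k$, with its cusps truncated, as the exterior of a knot in the $k$-fold cover $S$ of the exterior of $J_2$. The manifold $S$ is a solid torus with meridian $\mathfrak l_2$. The circle coordinate along $c_2$ is constant on $\mathfrak l_2$, so it extends to a map $\phi:S\to\SS^1$. This map has degree zero on $\mathfrak m_1$. We may thus assume that, on the first cusp torus, it depends only on the coordinate along $c_1$. For a loop $\Theta$ in $O(n-2)$, consider the diffeomorphism $(x,y)\mapsto(x,\Theta(\phi(x))y)$ of $\Sigma_k\times\SS^{n-3}$. A suitable choice of $\Theta$ makes the framing along $c_2$ standard, and its only other effect is to change the framing along $c_1$.

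The exterior of $c_2$ in $V_2$ is $D^2\times\SS^{n-3}$. Attaching $T\times D^2\times\SS^{n-3}$ therefore performs a Dehn filling of $S$ along a slope which meets $\mathfrak l_2$ once. Such a filling gives $\SS^3$. We obtain $G\times\SS^{n-3}$, where $G$ is a knot exterior with meridian $\mathfrak m_1$.

The group $O(n-2)$ acts on $V_1$. Its orbit space is a half-plane with an open disc removed, and the boundary of this disc is $c_1$. Hence the exterior of $c_1$ is the exterior of $\Delta\times\SS^{n-3}$ in $\RR^{n-1}$. Its product with $T$ is glued to $G\times\SS^{n-3}$, with $T$ going to $\mathfrak m_1$. This is a knotted tube, except possibly for the choice of the longitude and of the framing along $c_1$.

A constant change of framing extends over $G\times\SS^{n-3}$. To correct the rest, take a collar $\SS^{n-2}\times[0,1]$ of the identified sphere in $V_1$, which $c_1$ crosses once. On its product with $T$ use
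$$
(\theta,x,t)\longmapsto(\theta+2\pi j\chi(t),\ \Theta(t)x,\ t).
$$
Here $j\in\ZZ$, the function $\chi$ goes from $0$ to $1$, and $\Theta$ is a loop in $SO(n-2)$ based at the identity, both being constant near the endpoints. These maps extend by the identity and realize all the remaining changes of longitude and framing. This completes Step 1.

\subsection*{Step 2} \emph{Let $N$ be a compact $(n-1)$-manifold whose boundary components are tori with given linear structures. For every $\eta>0$, finitely many knot surgeries turn the interior of $\SS^1\times N$ into a manifold with a complete $C$-good metric satisfying $|W|\leq\eta$. Its ends are cusps with translation-invariant metrics on the cross-sections. The constant $C$ does not depend on $N$ or $\eta$.}

Attach cylinders to $\partial N$, and choose a metric which on each cylinder is the product of a translation-invariant metric with a half-line. Dilate it by a large factor. At the points of a maximal $7K$-separated subset of $N$, transplant the modification of Step 1 into the product with $T$, using normal coordinates. Each transplant is a knot surgery. Then apply Lemma \ref{l-cusp} to the cylinders, starting at distance $3K$ from $\partial N$.

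\subsection*{Step 3} \emph{Consider two cusps of curvature $-1$ whose cross-sections are translation-invariant metrics $g_-$ and $g_+$ on the same torus $\TT^{n-1}$. For every $\eta>0$, they can be cut off and joined by a $C$-good neck $[-\Lambda,\Lambda]\times\TT^{n-1}$ with $|W|\leq\eta$. The constant $C$ does not depend on $g_\pm$ or $\eta$.}

The metric $dr^2+b(r)^2g_{\RR^{n-1}}$ is conformally flat, and the eigenvalues of $-A$ are
$$
\frac12\Big(\frac{b'}b\Big)^2\quad(n-1\text{ times}),\qquad\frac{b''}b-\frac12\Big(\frac{b'}b\Big)^2 .
$$
For $b=2\cosh r$ the last one is at least $1/2$. Cut off the term $e^{-|r|}$ far from the origin. This gives a fixed function $b$, equal to $e^{|r|}$ for large $|r|$, for which $m\geq\delta/4$ and the curvature is bounded.

Let $g_s$, $-1\leq s\leq1$, be a path of translation-invariant metrics from $g_-$ to $g_+$, constant near its endpoints. On the neck take
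$$
dr^2+e^{-2\Lambda}b(r)^2g_{r/\Lambda} .
$$
Near its ends this agrees with the two cusps. Near any level $r=r_1$, use linear coordinates on the universal cover which are orthonormal for $e^{-2\Lambda}b(r_1)^2g_{r_1/\Lambda}$. In them the metric differs from the model above by $O(1/\Lambda)$ in $C^2$, uniformly in $r_1$. It suffices to take $\Lambda$ large.

\subsection*{Step 4} \emph{For every $\eta>0$ there is a $(K,\eta)$-modification of Euclidean $\RR^n$, along a subset of $B_7$, which is diffeomorphic to $\RR^n$ by a map equal to the identity outside $B_7$.}

Let $\Sigma$ now be the complement of $6^3_1=J_1\cup J_2\cup J_3$, where $J_1\cup J_2$ is a Hopf link, and let $T_1,T_2,T_3$ be its cusp tori. Identify $\SS^3\setminus(J_1\cup J_2)$ with $T_1\times(0,\infty)$, with the first cusp at infinity. Polar coordinates then embed $\Sigma\times\SS^{n-3}$ in $T_1\times\RR^{n-2}$. If the second and third cusps are truncated, the complement of the image consists of
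$$
N_2=T_2\times B^{n-2}\qquad\text{and}\qquad N_3=\SS^1\times D^2\times\SS^{n-3} .
$$
All identifications between two-tori can be taken linear.

Give $\Sigma\times\SS^{n-3}$ the metric of Lemma \ref{l-block}. Far out, its ends are the flat manifolds $T_i\times(\RR^{n-2}\setminus B_r)$. For $i=2,3$ replace them by $T_i\times Q$, where
$$
Q=(\TT^{n-3}\times\RR)\setminus B_r
$$
and the flat torus $\TT^{n-3}$ is large. The new manifold has $W=0$, $m\geq0$ and four flat cylindrical ends. Regard it as a modification of itself along a point where $m>0$, with a constant large enough to cover the compact part. Lemma \ref{l-cusp} turns the four cylindrical ends into cusps. The result is a fixed $(K,0)$-modification $Y$ of $T_1\times\RR^{n-2}$ along $T_1\times\overline B_1$, whose core contains these cusps.

We describe the topology of $Y$. Since $\TT^{n-3}\times[-1,1]$ embeds in $\SS^{n-2}$, the truncated manifold $Q$ embeds in $\SS^{n-3}\times[0,1)$, with $\partial B_r$ going to $\SS^{n-3}\times\{0\}$ in the standard way. So the truncated $T_i\times Q$ embeds in a collar of $\partial N_i$ in $N_i$, as a product with $T_i$. This gives the following property.
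\begin{itemize}
\item[$(*)$] With its cusps truncated, $Y$ is the complement in $T_1\times\RR^{n-2}$ of finitely many pieces $\SS^1\times N$ as in Step 2. Their boundaries are identified linearly with the cross-sections of the cusps.
\end{itemize}
A finite cover $T_1'\to T_1$ induces a cover $Y'\to Y$, which is a $(K,0)$-modification of $T_1'\times\RR^{n-2}$ with the same $K$. It also satisfies $(*)$. Indeed, each component over $N_2$ or $N_3$ is obtained by covering only the factor $T_2$ or $\SS^1\times D^2$, and so has the same form.

Write $\RR^n=\RR^2\times\RR^2\times\RR^{n-4}$, and let $p(z_1,z_2,y)=(|z_1|,|z_2|,y)\in\RR^{n-2}$. For large $\rho$ put
$$
o=(3\rho,3\rho,0),\qquad\Omega=p^{-1}\big(\overline B_\rho(o)\big).
$$
Choose a maximal $7K$-separated subset of $B_{\rho-3K}(o)$. Over each of its points $(r_1,r_2,y)$ lies a rectangular torus with sides $2\pi r_1,2\pi r_2\geq\rho$. On the tube of radius $3K$ about this torus, the Euclidean metric differs from the flat product metric by $O(1/\rho)$ in $C^2$. Approximate the two sides, within bounded distance, by vectors of the lattice of $T_1$. This identifies the torus with a finite cover $T_1'$, by a linear map which is an isometry up to $O(1/\rho)$.

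Transplant the corresponding covers $Y'$ into all these tubes. We obtain a $(C,C/\rho)$-modification of $\RR^n$ along a set $E$ with $E\subset\Omega\subset E_C$. The distance to $\Omega$ is $d=|p-o|-\rho$, and $|\nabla^2d|\leq C/\rho$ for $0<d<\rho$. Lemma \ref{l-scale} therefore gives a $(C,C/\rho)$-modification of $\RR^n$ along a subset of $B_7$.

Its core has finitely many cusps, whose curvatures lie between two universal negative constants. By $(*)$, they correspond to pieces $\SS^1\times N$ missing from $B_7$. Cusps bounding the same piece have the same curvature, since they come from one application of Lemma \ref{l-cusp}. For each piece take the metric of Step 2, scale it to match this curvature, and attach it by the necks of Step 3. The new core is compact and $C$-good, and its Weyl tensor is as small as we wish. The underlying manifold is obtained from $\RR^n$ by finitely many knot surgeries in $B_7$. Lemma \ref{l-surg}, applied to this open ball, completes Step 4.

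\subsection*{Step 5} Let $M$ be any smooth $n$-manifold. By Greene's theorem \cite{gre}, it has a complete metric with positive injectivity radius, for which the curvature and each of its covariant derivatives are bounded. After a large dilation, this metric is as close to the Euclidean one in $C^2$ as we wish, in normal coordinates on every ball of radius $3K$.

Transplant the modification of Step 4 at the points of a maximal $7K$-separated subset of $M$. The resulting manifold is diffeomorphic to $M$. It is a $(C,C\eta)$-modification along a set $E$ with $E_C=M$. Lemma \ref{l-spread}, with $D=C$, now gives a bounded conformal factor for which the metric is complete, is $C'$-good everywhere, and satisfies $|W|\leq C'\eta$. The constant $C'$ is universal and $\eta$ is arbitrarily small. This proves Theorem \ref{t-main}. \qed

\begin{proof}[Proof of Corollary \ref{c-const}]
(i) Let $g$ be given by Theorem \ref{t-main}. The main theorem of \cite{gv} says that, on a closed manifold with $-A_g^\tau\in\Gamma_k^+$ and $\tau<1$, there is a smooth metric $\widetilde g=e^{2u}g$ with $-A^\tau_{\widetilde g}\in\Gamma_k^+$ and $\sigma_k(-A^\tau_{\widetilde g})\equiv1$. At a minimum of $u$, formula \eqref{e-conf} gives
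$$
-A^\tau_{\widetilde g}\geq-A_g^\tau\geq e^{-2u}\,\widetilde g .
$$
Hence $u\geq0$, and $|W_{\widetilde g}|\leq|W_g|\leq\eps$. The two special cases are $\tau=0$ with $k=1$ and $k=n$, after scaling.

(ii) Corollary \ref{c-ric} gives a metric with $F:=R_g+t|W_g|<0$. The Weyl tensor depends submersively on the $2$-jet of the metric, and takes values in a bundle of rank greater than $n$. By jet transversality, a small perturbation makes it nowhere zero, so that $F$ is smooth and still negative. The equation
$$
-\frac{4(n-1)}{n-2}\Delta u+Fu=-u^{\frac{n+2}{n-2}}
$$
has small positive constants as subsolutions and large constants as supersolutions. It therefore has a smooth positive solution. The metric $u^{4/(n-2)}g$ has scalar-Weyl curvature $-1$.
\end{proof}

\end{document}
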